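\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newcommand{\co}{\mathcal{C}o}
\newcommand{\cl}{\mathcal{L}}
\newcommand{\Fix}{\operatorname{Fix}}
\newcommand{\sgn}{\operatorname{sgn}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{df}[thm]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title[Noncomplemented lattices have small orbits]
{Noncomplemented lattices of finite length\\ have small orbits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a finite, or more generally amenable, group acting on a
noncomplemented lattice of length $\ell$ has an orbit in the proper part whose
size is bounded in terms of $\ell$ alone. The lattice may be infinite. Likewise
every order-preserving self-map of the proper part has a periodic point of
bounded period. This answers Bj\"orner's fixed point question for lattices of
finite length up to passing to an iterate. We obtain a true fixed point when
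$\ell\le4$, and when the map has only finitely many periodic points.
\end{abstract}

\maketitle

\section{Introduction}

Suppose that some element of a finite lattice has no complement. Then the
M\"obius number of the lattice vanishes, by a formula of H.H.~Crapo,
\cite{Cr}. The order complex of its proper part is acyclic (K.~Baclawski,
\cite{Ba77}), contractible (A.~Bj\"orner, \cite{Bj81}, see also \cite{BW}), and
even nonevasive (D.N.~Kozlov, \cite{Ko}).

A main use of such statements is to produce fixed points. This is how
nonevasiveness is applied in \cite{KSS}. It is also how Baclawski and Bj\"orner,
\cite{BB79,BB81}, showed that {\it every order-preserving self-map of the proper
part of a finite noncomplemented lattice has a fixed point}. A combinatorial
proof was found much later, \cite{Ba12}. Two questions remain, and
contractibility answers neither of them.

The first is whether the lattice has to be finite, or only of finite length.
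This question goes back to Bj\"orner, see \cite{Bj81} and \cite{Sch}, and as far
as we know it is open. The Lefschetz theorem is not available here, and an
automorphism of an infinite contractible complex of finite dimension need not
even have a periodic point.

The second is what happens when one map is replaced by a group. This is already
a question about finite lattices. By a theorem of R.~Oliver and Y.~Segev,
\cite{OS}, the group $PSL_2(2^k)$, $k\ge2$, acts without fixed points on a
finite acyclic complex of dimension $2$. The join of two copies is contractible
and has dimension $5$, and all of its orbits have more than $2^k$ points.

The purpose of this paper is to show that noncomplemented lattices are far more
rigid than these examples. We prove that {\it an amenable group acting on a
noncomplemented lattice of length $\ell$ has an orbit of size at most $N(\ell)$
in the proper part}, and that {\it every order-preserving self-map of the proper
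part has a point of period at most $N(\ell)$}. The bound does not depend on the
lattice, the group or the map. We fall short of a full answer to the two
questions, since we do not know whether $N(\ell)$ can be replaced by $1$. For a
single map we show that it can if $\ell\le4$, and that any counterexample must
have infinitely many periodic points.

The proof starts from an explicit contraction, a variant of the
Eilenberg--Zilber shuffle map, whose size depends only on $\ell$. It yields an
integral form of the uniform boundary condition of S.~Matsumoto and S.~Morita,
\cite{MM}. We then average over the group, one dimension at a time. This step
is familiar from bounded cohomology and goes back to B.E.~Johnson, \cite{Jo}.
Averaging spreads a chain over arbitrarily many simplices. We undo this with an
almost additive cutoff function, of the kind used for another purpose by
N.J.~Kalton and N.T.~Peck, \cite{KP}.

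\section{The theorem}

Posets in this paper may be infinite. The symbol $\cl$ denotes a lattice of
finite length $\ell\ge2$, which means that its largest totally ordered subsets
have $\ell+1$ elements. We write $\bar\cl=\cl\setminus\{\hat0,\hat1\}$. For
$x\in\bar\cl$ we let $\co(x)$ be the set of all $y$ with $x\land y=\hat0$ and
$x\lor y=\hat1$. The lattice is noncomplemented if $\co(x)=\emptyset$ for
some~$x$.

The order complex $\Delta(Q)$ of a poset $Q$ has the simplices
$[y_0,\dots,y_n]$, where $y_0<\dots<y_n$. We include the empty simplex, of
dimension $-1$, so all homology is reduced. By a {\it chain} we always mean a
finite real linear combination of simplices of one dimension. A weakly
increasing sequence with a repeated entry stands for the chain $0$. For a chain
$c$ let $\|c\|$ be the sum of the absolute values of its coefficients, and let
$|c|$ be the number of its nonzero coefficients. If $c$ is integral, then
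$|c|\le\|c\|$. An automorphism of $Q$ permutes the simplices without signs, and
if it fixes a simplex then it fixes all of its vertices.

\begin{df}
A poset $Q$ is called {\bf $\ell$-fillable} if every simplex of $\Delta(Q)$ has
at most $\ell-1$ vertices, and every integral cycle $c$ is the boundary of an
integral chain of norm at most $2^\ell\|c\|$.
\end{df}

Such a poset is acyclic over $\mathbb Z$, and all its chains satisfy
\begin{equation}\label{bd}
\|\partial c\|\le(\ell-1)\|c\|,\qquad |\partial c|\le(\ell-1)|c|.
\end{equation}

\begin{df}
A group $G$ is called {\bf amenable} if it has an {\bf invariant mean}, that is,
a positive linear functional on the bounded real functions on $G$ which sends
the constant $1$ to $1$ and is invariant under left translations.
\end{df}

Finite groups are amenable, the mean being the ordinary average. So are
$\mathbb Z$ and all other solvable groups. Put
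$$N(\ell)=2^{2^{5\ell^2}}.$$
The main result of the paper is the following.

\begin{thm}\label{main}
Let $\cl$ be a lattice of finite length $\ell$, let $x\in\bar\cl$, and let
$P=\bar\cl\setminus\co(x)$. Then every amenable group acting on $P$ by
automorphisms has an orbit with at most $N(\ell)$ elements.
\end{thm}

{\bf Note.} Theorem \ref{main} can be read as a criterion for the existence of
complements: {\it if all orbits of an amenable group of automorphisms on
$\bar\cl$ have more than $N(\ell)$ elements, then $\cl$ is complemented.}

For example, let a finite simple group act by conjugation on its subgroup
lattice, of length $\ell$. The action on each orbit in the proper part is
faithful, so the lattice is complemented once the group has more than
$N(\ell)!$ elements. With the classification of finite simple groups this is
known without any condition on the order, \cite{CZ}.

The hypothesis of finite length cannot be omitted, as the translations of
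$\mathbb Z\cup\{\pm\infty\}$ show.

\smallskip

{\bf Proof of Theorem \ref{main}.} We shall prove three claims. Only the first
one uses the lattice.

\smallskip

{\bf Claim 1.} {\it $P$ is $\ell$-fillable.}

\smallskip

In the other two claims $Q$ is any $\ell$-fillable poset and $G$ is an amenable
group acting on it. For $k\ge-1$, a {\it $k$-cochain} is a map $\xi$ from
$G^{k+1}$ to the chains of $Q$ of some fixed dimension, such that
$$\xi(gg_0,\dots,gg_k)=g\,\xi(g_0,\dots,g_k)$$
and such that the two numbers
$$\|\xi\|=\sup\|\xi(g_0,\dots,g_k)\|,\qquad |\xi|=\sup|\xi(g_0,\dots,g_k)|$$
are finite. Thus a $(-1)$-cochain is a $G$-invariant chain. We put
$$(\delta\xi)(g_0,\dots,g_{k+1})
=\sum_{i=0}^{k+1}(-1)^i\,\xi(g_0,\dots,\widehat{g_i},\dots,g_{k+1}).$$
Then $\delta\delta=0$ and $\delta\partial=\partial\delta$. For $k=-1$ the
cochain $\delta\xi$ is the constant map with value~$\xi$.

\smallskip

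{\bf Claim 2.} {\it Let $K,M,\varepsilon>0$ and put
$R=2(\ell+1)^2K/\varepsilon$. Let $\xi$ be a $k$-cochain, $0\le k\le\ell-2$,
with $\|\xi\|\le K$ and $|\xi|\le M$. Then there is a $(k-1)$-cochain $\beta$
with
$$\|\beta\|\le\|\xi\|,\qquad |\beta|\le Re^RM,\qquad
\|\xi-\delta\beta\|\le\|\delta\xi\|+\varepsilon.$$}

{\bf Claim 3.} {\it Let $c$ be a $G$-invariant integral cycle of $Q$ and let
$\varepsilon>0$. Then there is a $G$-invariant chain $u$ with
$\|c-\partial u\|<\ell^\ell\varepsilon$. If $c$ is the empty simplex and
$\varepsilon=\ell^{-\ell}$, then one can take $|u|\le N(\ell)$.}

\smallskip

The theorem follows from Claim 1 and the last part of Claim 3. Indeed, there
$\|c\|=1$ and $\|c-\partial u\|<1$, so $u$ is a nonzero invariant chain of
dimension $0$. Its support is a nonempty union of orbits and has at most
$N(\ell)$ elements.

\smallskip

{\bf Proof of Claim 1.} Simplices of $\Delta(P)$ have at most $\ell-1$ vertices.
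Write such a simplex as
$$\sigma=[a_1,\dots,a_p,b_1,\dots,b_q],\qquad p,q\ge0,$$
where $a_i\land x=\hat0$ and $b_j\land x\neq\hat0$. Since $a_i\notin\co(x)$, we
have $a_i\lor x\ne\hat1$. Put $a_0=b_0=\hat0$ and $b_{q+1}=\hat1$. We label the
points of the grid $\{0,\dots,p+1\}\times\{0,\dots,q+1\}$, other than the three
corners $(0,0)$, $(p+1,0)$ and $(p+1,q+1)$, by
$$\lambda(i,j)=a_i\lor(b_j\land x)\quad\text{for } i\le p,\qquad
\lambda(p+1,j)=b_j.$$
The labelling is order-preserving.

All labels lie in $P$. This is clear for $\lambda(i,0)=a_i$ and for
$\lambda(p+1,j)=b_j$. Any other label lies above some $b_j\land x$ with
$j\ge1$, so it is neither $\hat0$ nor a complement of $x$. It is not $\hat1$
either, because it lies below $b_j$ if $j\le q$, and it equals $a_i\lor x$ if
$j=q+1$.

Consider the paths $\pi$ from $(0,0)$ to $(p+1,q+1)$ with unit steps to the
right and upwards. Let $\lambda(\pi)$ be the sequence of labels of the $p+q+1$
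inner points of $\pi$. Let $\sgn\pi=(-1)^s$, where $s$ is the number of unit
squares below $\pi$. Let $\pi_0$ be the only path through $(p+1,0)$. Define
$$h(\sigma)=(-1)^{p+1}\sum_{\pi\ne\pi_0}\sgn(\pi)\,\lambda(\pi)$$
and extend $h$ linearly.

To compute $\partial h(\sigma)$ we delete one inner point $(i,j)$ from a path
$\pi\neq\pi_0$, with the sign $(-1)^{i+j-1}$. There are three kinds of terms.

\begin{enumerate}
\item The path turns at $(i,j)$. Flipping this corner gives a path of opposite
sign, and the two terms cancel. The only exception occurs when the flipped path
is $\pi_0$. Then $(i,j)=(p,1)$ and $\sgn\pi=-1$, and the remaining labels form
$\sigma$. So these terms contribute~$\sigma$.

\item The path passes horizontally through $(i,j)$, so that $1\le i\le p$.
Removing column $i$ gives a path $\pi'$ for the face $\sigma\setminus a_i$, and
every path in the sum $h(\sigma\setminus a_i)$ arises exactly once. We have
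$\sgn\pi=(-1)^j\sgn\pi'$, and $p$ drops by one. So these terms contribute
$-(-1)^{i-1}h(\sigma\setminus a_i)$.

\item The path passes vertically through $(i,j)$, so that $1\le j\le q$.
Removing row $j$ gives, in the same way, a path $\pi'$ for
$\sigma\setminus b_j$, with $\sgn\pi=(-1)^{p+1-i}\sgn\pi'$. These terms
contribute $-(-1)^{p+j-1}h(\sigma\setminus b_j)$.
\end{enumerate}

Altogether $\partial h(\sigma)=\sigma-h(\partial\sigma)$, and so
$\partial h(c)=c$ for every cycle $c$. Finally, $h$ is integral and
$$\|h(\sigma)\|\le\binom{p+q+2}{p+1}\le2^{p+q+1}\le2^\ell.$$

{\bf Proof of Claim 2.} We apply the invariant mean in the variable $g$ to each
coefficient separately, and put
\begin{align*}
b(g_1,\dots,g_k)&=\operatorname{mean}_g\ \xi(g,g_1,\dots,g_k),\\
\rho(g_0,\dots,g_k)&=\operatorname{mean}_g\ (\delta\xi)(g,g_0,\dots,g_k).
\end{align*}
Both maps are equivariant, because the mean is invariant. Their values may have
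infinite support, but by positivity of the mean they are summable, with
$\|b\|\le\|\xi\|$ and $\|\rho\|\le\|\delta\xi\|\le(k+2)K$. The definition of
$\delta$ gives
\begin{equation}\label{av}
\xi-\rho-\delta b=0.
\end{equation}

We now remove the small coefficients of $b$. Let $\theta=\varepsilon/(2M)$.
Define $\psi(s)=0$ for $s\le\theta e^{-R}$ and $\psi(s)=1$ for $s\ge\theta$, and
let
$$\psi(s)=1+\frac1R\log\frac s\theta\qquad\text{for }\ \theta e^{-R}\le s\le\theta.$$
The function $\chi(t)=t\,\psi(|t|)$ is odd, and it satisfies $|\chi(t)|\le|t|$
and $|t-\chi(t)|\le\theta$.

The point of this choice is that $\chi$ is almost additive. Let $t_1,\dots,t_n$
be nonzero reals with sum $0$, and let $T=\max|t_i|$. Then
\begin{equation}\label{kp}
\Bigl|\sum_i\chi(t_i)\Bigr|
=\Bigl|\sum_it_i\bigl(\psi(|t_i|)-\psi(T)\bigr)\Bigr|
\le\frac1R\sum_i|t_i|\log\frac T{|t_i|}
\le\frac n{eR}\sum_i|t_i|,
\end{equation}
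since $s\log(T/s)\le T/e$ for $s>0$. The final bound remains true if some $t_i$
vanish.

We apply $\chi$ to chains coefficient by coefficient and put $\beta=\chi(b)$.
This map is equivariant, and $\|\beta\|\le\|\xi\|$. A value of $b$ has at most
$Ke^R/\theta$ coefficients whose absolute value exceeds $\theta e^{-R}$. Hence
$$|\beta|\le(2K/\varepsilon)\,e^RM\le Re^RM.$$
For each simplex, \eqref{av} is a relation among $k+3$ real numbers. We apply
\eqref{kp} to it and sum over all simplices, which gives
$$\|\chi(\xi)-\chi(\rho)-\delta\beta\|
\le\frac{k+3}{eR}\cdot2(k+2)K\le\frac{(\ell+1)^2K}R=\frac\varepsilon2.$$
Moreover $\|\xi-\chi(\xi)\|\le M\theta=\varepsilon/2$ and
$\|\chi(\rho)\|\le\|\delta\xi\|$. Adding these three estimates proves the claim.

\smallskip

{\bf Proof of Claim 3.} We may assume that $c\ne0$. Let $j$ be its dimension.
Since $Q$ is acyclic and has no simplices of dimension $\ell-1$, it has no
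nonzero cycles of dimension $\ell-2$. Hence $m=\ell-3-j$ satisfies
$0\le m\le\ell-2$. Put
$$B=2^{\ell^2}\ell^\ell\|c\|,\qquad K=\ell^\ell B,\qquad
R=2(\ell+1)^2K/\varepsilon.$$

First we go up in dimension. Let $\omega_{-1}=c$. For $k=0,\dots,m$ we construct
a $k$-cochain $\omega_k$, whose values are integral chains of dimension $j+1+k$,
such that
$$\partial\omega_k=\delta\omega_{k-1}.$$
The values of $\delta\omega_{k-1}$ are cycles. This is clear for $k=0$, and for
$k\ge1$ we have $\partial\delta\omega_{k-1}=\delta\delta\omega_{k-2}=0$. For
each tuple with $g_0=1$ we choose a filling as in the definition of an
$\ell$-fillable poset, and we extend to all tuples by equivariance. Then
$\|\omega_k\|\le2^\ell(k+1)\|\omega_{k-1}\|$, and therefore
$$|\omega_k|\le\|\omega_k\|\le B.$$
The values of $\delta\omega_m$ are cycles of dimension $\ell-2$, so
$\delta\omega_m=0$.

Now we come down again. Let $\xi_m=\omega_m$. For $k=m,\dots,0$ let $\beta_k$ be
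the cochain which Claim 2 provides for $\xi_k$, with $M=\max(|\xi_k|,1)$, and put
$$\xi_{k-1}=\omega_{k-1}-\partial\beta_k.$$
By \eqref{bd} and induction we have $\|\xi_k\|\le\ell^{m-k}B\le K$, so Claim 2
does apply at every step. Since
$\partial\xi_k=\partial\omega_k=\delta\omega_{k-1}$, we get
$$\delta\xi_{k-1}=\partial(\xi_k-\delta\beta_k),\qquad\text{and so}\qquad
\|\delta\xi_{k-1}\|+\varepsilon\le\ell\,\bigl(\|\delta\xi_k\|+\varepsilon\bigr).$$
The $(-1)$-cochain $u=\beta_0$ is an invariant chain. As $\delta\xi_m=0$, it
satisfies
$$\|c-\partial u\|=\|\delta\xi_{-1}\|<\ell^{m+1}\varepsilon\le\ell^\ell\varepsilon.$$

It remains to bound the support when $\|c\|=1$ and $\varepsilon=\ell^{-\ell}$.
In this case $R=2(\ell+1)^22^{\ell^2}\ell^{3\ell}$, so that $B\le R$ and
$\ell R\le e^R$. If $M\ge B$ and $|\xi_k|\le M$, then both $|\beta_k|$ and
$|\xi_{k-1}|$ are at most
$$B+(\ell-1)Re^RM\le e^{2R}M.$$
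We start from $|\xi_m|\le e^{2R}$, and so $|u|\le e^{2R(m+2)}\le e^{2R\ell}$.
The inequalities $\ell\le2^{\ell-1}$ and $\ell+1\le2^\ell$ give
$2R\ell\le2^{4\ell^2+1}$. Hence $|u|\le N(\ell)$.
\qed

\section{Order-preserving maps}

We turn to Bj\"orner's question. The maps in this section need not be injective
or surjective.

\begin{thm}\label{maps}
Let $\cl$ be a lattice of finite length $\ell$, let $x\in\bar\cl$, and let
$P=\bar\cl\setminus\co(x)$. Let $f:P\to P$ be order-preserving. Then
$f^n(y)=y$ for some $y\in P$ and some $n$ with $1\le n\le N(\ell)$.

Moreover, $f$ has a fixed point if it has only finitely many periodic points,
and also if $\ell\le4$.
\end{thm}

{\bf Note.} For finite $\cl$ this contains the fixed point theorem of Baclawski
and Bj\"orner quoted in the introduction. In general it shows that the iterate
$f^{N(\ell)!}$ always has a fixed point.

\smallskip

{\bf Proof of Theorem \ref{maps}.} We first replace $f$ by an automorphism. Let
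$Q$ be the direct limit of the sequence $P\to P\to\cdots$, in which every map is
$f$. Its elements are the classes $\langle y,i\rangle$ of the pairs
$(y,i)\in P\times\mathbb N$, where $(y,i)$ is identified with $(f(y),i+1)$. We
have $\langle y,i\rangle\le\langle z,i\rangle$ if and only if
$f^k(y)\le f^k(z)$ for some $k$. The map
$g\langle y,i\rangle=\langle f(y),i\rangle$ is an automorphism of $Q$, with
inverse $\langle y,i\rangle\mapsto\langle y,i+1\rangle$.

Every finite subposet of $Q$ has an order-preserving lifting to a single copy of
$P$ in the sequence. Hence simplices of $\Delta(Q)$ have at most $\ell-1$
vertices, and every integral cycle of $Q$ is the image of an integral cycle of
$P$ with the same norm. We fill the latter by Claim 1 and map the filling to
$Q$, which does not increase its norm. Thus $Q$ is $\ell$-fillable.

The equation $g^n\langle y,i\rangle=\langle y,i\rangle$ means that
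$f^{n}(f^k(y))=f^k(y)$ for some $k$. So if $g^n$ has a fixed point, then so does
$f^n$. Also, every periodic point of $g$ has the form $\langle z,0\rangle$ with
$z$ periodic for $f$, because $f$ permutes its periodic points.

By Claim 3 the cyclic group generated by $g$ has an orbit of size
$n\le N(\ell)$ on $Q$. This proves the first assertion. For the second we have
to find a fixed point of $g$, and we treat the two hypotheses separately.

\smallskip

{\bf Case 1.} {\it $f$ has finitely many periodic points.}

\smallskip

The periodic points of $g$ then form a finite subposet $Q_0$, and some power
$g^n$, $n\ge1$, is the identity on $Q_0$. Let $c$ be an integral cycle of $Q_0$.
We apply Claim 3 to the group generated by $g^n$. An invariant chain has finite
support, so all of its vertices are periodic. Hence $c$ is a limit of boundaries
of chains of $Q_0$. These boundaries form a finite-dimensional vector space, so
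$c$ is one of them.

Thus $\Delta(Q_0)$ is a finite complex which is acyclic over $\mathbb R$. By the
Hopf trace formula $g$ fixes a nonempty simplex of it, and therefore a vertex.

\smallskip

{\bf Case 2.} {\it $\ell\le4$.}

\smallskip

Now $\Delta(Q)$ is acyclic of dimension at most $2$, so it has no nonzero
$2$-cycles over $\mathbb Z$ or over any $\mathbb F_p$. We adapt the argument of
C.~Casacuberta and W.~Dicks for finite solvable groups, \cite{CD}. For an
automorphism $t$ of $Q$, let $\Fix(t)$ be the subcomplex of $\Delta(Q)$ fixed
by~$t$.

We first show that {\it every component of $\Fix(t)$ is acyclic over
$\mathbb Z$}. Only the first homology group is in question. Let $c$ be an
integral $1$-cycle of $\Fix(t)$. There is a unique integral chain $u$ of $Q$
with $\partial u=c$, and by uniqueness $tu=u$. So $t$ permutes the finite
support of $u$. We must show that this permutation is trivial.

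Suppose that it is not. Then some power $s$ of $t$ acts on the support with
prime order $p$. Let $w$ be the part of $u$ carried by the simplices which $s$
moves, divided by the greatest common divisor of its coefficients. We can write
$$w=v+sv+\dots+s^{p-1}v$$
with $v$ integral. Both $c$ and the remaining part of $u$ lie in $\Fix(s)$, so
$\partial w$ lies in $\Fix(s)$ as well. On an edge of $\Fix(s)$ the coefficient
of $\partial w$ is $p$ times that of $\partial v$. Hence $w$ is a nonzero
$2$-cycle modulo $p$, which is a contradiction.

Next we show that {\it for some $n\ge1$ the complex $\Fix(g^n)$ has a
$g$-invariant component}. We know that $g^k(y)=y$ for some $y\in Q$ and
$k\ge1$. We apply Claim 3 to the group generated by $g^k$ and to the cycle
$c=[gy]-[y]$. This gives a $1$-chain $u$ with $\|c-\partial u\|<1$, all of whose
vertices are periodic. Choose $n$ so that $g^n$ fixes $y$ and these finitely
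many vertices. The coefficients of $\partial u$ add up to $0$ on every component
of $\Fix(g^n)$. If $y$ and $gy$ lay in different components, we would get
$\|c-\partial u\|\ge2$. So they lie in the same component, and this component is
$g$-invariant.

Finally, let $n$ be minimal such that $\Fix(g^n)$ has a $g$-invariant component
$Y$. Suppose that a prime $p$ divides $n$, and put $s=g^{n/p}$. Then $s^p$ is
the identity on the acyclic complex $Y$, which has finite dimension. By Smith's
theorem, see \cite[Chapter VII, Section 10]{Br}, the fixed complex
$Y\cap\Fix(s)$ is acyclic over $\mathbb F_p$. In particular it is nonempty and
connected. It is therefore a $g$-invariant component of $\Fix(s)$, which
contradicts the choice of $n$. Hence $n=1$, and $g$ has a fixed point.
\qed

\end{document}
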